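\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
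\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mldeg}{mldeg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\res}{res}

\title{\textbf{Toric Varieties of Bounded\\ Maximum Likelihood Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much the maximum likelihood degree determines about a statistical model. We first show that, for a smooth very affine variety of dimension $d$ and ML degree $k\geq1$, the hypersurface of data with fewer than $k$ critical points has degree at most $3d^2k$. This holds whatever the degree of the variety and the number of states. We then deduce that the ML degree equals the log canonical volume up to a factor that depends only on $d$. In particular, this determines the ML degree of every scaled toric variety up to such a factor. Finally, we prove a finiteness theorem. Up to a triangular change of variables and a choice of integer exponents, the scaled toric varieties of given dimension and ML degree come from finitely many algebraic families. As a step in the proof, we bound the lattice width of their polytopes for squarefree scalings.
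\end{abstract}

\section{Introduction}

A maximum likelihood estimate (MLE) is a point of a statistical model at which the observed data are most probable. For an algebraic model it solves a system of polynomial equations. The number of complex solutions for general data is the \emph{maximum likelihood degree} (ML degree)~\cite{CHKS}. If the model is smooth where the likelihood is finite and nonzero, this number is a signed Euler characteristic~\cite{FK,Huh13}. Huh proved that ML degree one forces the MLE to be a product of powers of linear forms~\cite{Huh14}. Much less is known about what a larger ML degree forces.

Log-linear models correspond to scaled toric varieties. Their ML degree is at most their degree, and it drops exactly when the scaling lies on the principal $A$-determinant~\cite{ABB}. Am\'endola, Kosta and Kubjas~\cite{AKK} computed ML degrees of toric Fano varieties, found closed forms when the ML degree is small, and examined the causes of the drop. Their examples show that the drop can come from excess intersections and can be almost as large as the degree. When there is no drop, fixing the dimension and the ML degree leaves finitely many polytopes~\cite{LZ}. When there is a drop, infinitely many polygons already have ML degree one. These were classified in~\cite{GRS}. In higher dimension there are constructions of ML degree one~\cite{DDPS,FMS}, results on special families~\cite{DLL}, and monotonicity along faces~\cite{AOW}. To our knowledge, no structure theorem covers all scalings of an arbitrary given dimension and ML degree. The purpose of this article is to prove one.

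Our first main result, Theorem~\ref{thm:disc}, applies to every smooth very affine variety of dimension $d$ and ML degree $k\ge1$. It states that the data discriminant has degree at most $3d^2k$. Such discriminants have been computed in~\cite{RT} and studied for linear and toric models in~\cite{KKT,GST}. It follows that the likelihood equations reduce to one equation of degree $k$ whose coefficients have degree at most $3d^2k$ in the data. It also follows that the log canonical volume lies between $k$ and $(3d^2-d-1)^dk$, see Theorem~\ref{thm:vol}. For surfaces, an upper bound of this kind comes from the logarithmic Bogomolov--Miyaoka--Yau inequality~\cite{Miy}.

Our second main result, Theorem~\ref{thm:finite}, characterizes the toric models of bounded ML degree in each dimension. After a triangular change of variables, their parametrizations are monomials in boundedly many polynomials of bounded degree. Only the exponents can be large. Theorem~\ref{thm:width} adds that the polytope has bounded lattice width if the scaling is squarefree. The bounds in these two theorems depend only on $d$ and $k$, but we do not compute them.

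The proof of Theorem~\ref{thm:disc} compares the discriminant with the variance of a distribution of Hodge numbers. For compact manifolds, Libgober and Wood~\cite{LW} expressed such a variance by Chern numbers, and generic vanishing~\cite{PS} bounds it for submanifolds of abelian varieties. A very affine variety can be very degenerate at infinity, which adds correction terms. We show that these terms are sums of squares. For families of hyperelliptic curves, the formula behind this is an identity of Cornalba and Harris~\cite{CH}. Its general shape was suggested by the role of spectral variance in the work of Cecotti and Vafa~\cite{CV} and of Hertling~\cite{Her}.

The article is arranged as follows. Section~\ref{sec:prelim} collects the facts we need on maximum likelihood estimation, log-linear models and Hodge theory. Section~\ref{sec:disc} bounds the data discriminant. Section~\ref{sec:drop} applies the bound to the ML degree drop, and Section~\ref{sec:toric} treats toric models of bounded ML degree.

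\section{Preliminaries}\label{sec:prelim}

\subsection{Maximum likelihood estimation}

A \emph{smooth very affine variety} is a smooth irreducible closed subvariety $U\subseteq(\CC^*)^n$. We write $d\geq1$ for its dimension. For a statistical model, the coordinates $x_1,\dots,x_n$ are the probabilities. For data $u\in\CC^n$, the critical points of the likelihood function are the zeros of
\[
\omega_u=\sum_i u_i\,\frac{dx_i}{x_i}\bigg|_U .
\]
Their number for general $u$ is the ML degree $k=\mldeg(U)$.

\begin{proposition}[\cite{FK,Huh13}]\label{prop:euler}
For general $u$ the zeros of $\omega_u$ are nondegenerate, and $k=(-1)^d\chi(U)$. In particular, $k$ does not depend on the embedding.
\end{proposition}

Assume $k\ge1$. The likelihood correspondence $\cL=\{(x,[u]):\omega_u(x)=0\}$ is a projective bundle over $U$. It is smooth and irreducible of dimension $n-1$, and its projection $\pi:\cL\to\PP^{n-1}$ has degree $k$. Hence the critical points for general data avoid any given proper closed subset of $U$, and no $\omega_u$ has more than $k$ nondegenerate zeros.

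\begin{definition}
For a prime divisor $H\subset\PP^{n-1}$, let $k_H$ be the number of distinct critical points for general $u\in H$. The \emph{data discriminant} is the effective divisor $\cD=\sum_H(k-k_H)H$.
\end{definition}

Thus $\cD$ records both collisions of critical points and their escape to infinity. The preimage $C\subseteq\cL$ of a general line is a smooth curve, and counting the fibers of $C\to\PP^1$ gives
\begin{equation}\label{eq:degD}
\deg\cD=2k-\chi(C).
\end{equation}

Let $\tilde\pi:\tilde\cL\to\PP^{n-1}$ be the normalization of $\PP^{n-1}$ in the function field of $\cL$. Away from a subset of codimension two in $\PP^{n-1}$, the variety $\cL$ is an open subset of $\tilde\cL$. Call a prime divisor $E\subset\tilde\cL$ \emph{interior} if it meets this subset, and let $e_E$ be its ramification index. Then
\begin{equation}\label{eq:R}
\cD=\tilde\pi_*R,\qquad R=\sum_{E\text{ interior}}(e_E-1)E+\sum_{E\text{ not interior}}e_EE .
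\end{equation}

\subsection{Log-linear models}

Let $a_1,\dots,a_n\in\Z^d$ generate $\Z^d$ affinely, and let $c\in(\CC^*)^n$ be a scaling. The scaled toric variety $V^c\subseteq\PP^{n-1}$ is parametrized by $p_j=c_j\theta^{a_j}$, where $\theta\in T=(\CC^*)^d$. Put $f=\sum_jc_j\theta^{a_j}$ and let $Q$ be its Newton polytope. The part of $V^c$ where $p_1\cdots p_n(p_1+\dots+p_n)\ne0$ is isomorphic to
\[
U_f=\{\theta\in T: f(\theta)\neq0\}.
\]
This variety is smooth for every scaling. We write $\mldeg(f)=\mldeg(U_f)$ for any nonzero Laurent polynomial $f$, so that $\mldeg(V^c)=\mldeg(f)$.

We embed $U_f$ in $(\CC^*)^{d+1}$ by $(1/f,\theta)$. The data are then the sufficient statistics, $\cL=U_f$, and $\pi=(f:\theta_1\partial_1f:\dots:\theta_d\partial_df)$. The \emph{lattice width} of $Q$ is the least length of an interval $w(Q)$, where $w$ ranges over the nonzero integer linear forms.

\begin{lemma}\label{lem:positive}
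If $\dim Q=d$, then $\mldeg(f)\ge1$.
\end{lemma}

\begin{proof}
Divide $f$ by the term at a vertex of $Q$ and expand $\log f=\sum b_m\theta^m$. The support lies in a pointed cone and spans $\R^d$. By Cauchy--Binet, the Hessian of $\log f$ in the variables $\log\theta_i$ has determinant $\sum_I\det(I)^2\prod_{m\in I}b_m\theta^m$, summed over the bases $I$ of $\R^d$ in the support. Take a linear weight that is positive on the cone and injective on $\Z^d$. The greedy basis is the unique basis of least weight, so its term does not cancel. Hence $\pi$ is dominant.
\end{proof}

\subsection{Variations of Hodge structure}

We use mixed Hodge modules~\cite{Sai}. A \emph{variation} is an admissible, graded-polarizable variation of rational mixed Hodge structure with quasi-unipotent local monodromy. The sheaves $R^i\varphi_!\Q$ of a morphism $\varphi$ are variations wherever they are all locally constant. Every invariant below is additive in exact sequences, and we extend it to complexes by alternating sums. For a mixed Hodge structure or a variation $H$, we put
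\[
[H]=\sum_p\dim\mathrm{Gr}_F^pH\cdot y^p .
\]
Nearby cycles $\psi$ always include all eigenvalues of the monodromy.

Let $Y$ be a smooth projective curve or surface, let $B=\sum B_i$ be a simple normal crossing divisor, and let $\VV$ be a variation on $Y\setminus B$. Choose a half-open unit interval for each $B_i$. Let $\cV$ be the Deligne extension whose residues $R_i$ have eigenvalues in these intervals, and let $\cV^p$ be the graded pieces of its Hodge filtration. We use the following standard facts, for which see \cite{Kas,SZ}, \cite[2.14, 3.3, 3.11]{Sai} and, for the Chern classes, \cite[Appendix~B]{EV}.

\begin{itemize}
\item[(H1)] The $\cV^p$ are vector bundles. Along $B_i$ they split according to the eigenvalues of $R_i$, and the two splittings at a crossing are compatible. The classes $c_p=c_1(\cV^p)+\sum_i\tr(R_i^{\rm ss}|\cV^p)B_i$ do not depend on the intervals, and $\sum_pc_p=0$. On a surface,
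\[
\ch_2(\cV)=\frac12\sum_i\tr(R_i^2)B_i^2+\sum_{i<j}\ \sum_{q\in B_i\cap B_j}\tr(R_iR_j)(q).
\]
\end{itemize}
On a curve we define
\[
\beta(\VV)=\sum_p p\deg c_p .
\]
This number does not change if we add punctures. A finite pullback multiplies it by the degree. It vanishes if $\VV$ has a single Hodge type.

\begin{itemize}
\item[(H2)] On a surface, let $\eps$ be a rational function of order one along $B_i$ whose divisor near $B_i$ is supported in $B$. Then $\psi_\eps\VV$ is a variation on $B_i$ minus the crossings. Eigenvalue by eigenvalue, the bundles $\cV^p|_{B_i}$ are the graded pieces of a Deligne extension of it. A joint eigenvalue $(\alpha_i,\alpha_j)$ at a crossing gives the residue $\alpha_j-\alpha_i\ord_{B_j}\eps$ modulo $\Z$. In particular $[\psi_\eps\VV]=[\VV]$ and $\beta(\psi_\eps\VV)=\sum_pp\,c_p\cdot B_i$.

\item[(H3)] If all residues lie in $(0,1]$, the filtered logarithmic de Rham complex of $\cV$ computes $R\Gamma_c(Y\setminus B,\VV)$ with its Hodge filtration. Suppose instead that $\varpi:Y\to S$ is a semistable family of curves, and that $B$ consists of disjoint sections and of whole fibers, including the singular ones. Let the residues lie in $(0,1]$ along the sections and in $[\tau,\tau+1)$ along the fibers. Then the relative logarithmic de Rham complex computes the filtered Deligne extension of $R\varpi_!\VV$ with residues in $[\tau,\tau+1)$.

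\item[(H4)] Let $\eps=z_1z_2$ at a crossing $q$. Then $[(\psi_\eps\VV)_q]=(1-y)\sum_pn_py^p$, where $n_p$ is the dimension of the part of $\cV^p(q)$ on which $\alpha_1\equiv\alpha_2$ modulo $\Z$.
\end{itemize}
To see (H4), let $j$ be the inclusion of $Y\setminus B$. The triangle relating $Rj_*$ to the unipotent nearby cycles gives $[(Rj_*\VV)_q]=(1-y)[(\psi_{\eps,1}\VV)_q]$. The Koszul complex of $R_1,R_2$ computes the left side as $(1-y)^2$ times the Hodge polynomial of the part with $\alpha_1\equiv\alpha_2\equiv0$. Twisting by fractional powers of $\eps$ gives the other eigenvalues.

Now let $q$ be a puncture of a curve. List the pairs $(p,\alpha)$ with multiplicity, where $\alpha\in(0,1]$ is an eigenvalue of the residue on $\cV^p(q)$. Put
\[
\Psi(q)=\sum y^{p+1-\alpha},\qquad a(q)=\sum\alpha(1-\alpha).
\]
If $\VV$ comes from a complex $\cK$ that is also defined at $q$, then $\Sp(q)=\Psi(q)-[\cK_q]$ is the spectrum of the vanishing cycles. Suppose that the vanishing cohomology lies in a single degree $i$. Then $(-1)^i\Sp(q)$ is a sum of monomials $y^\gamma$, one for each eigenvalue $e^{\pm2\pi\sqrt{-1}\gamma}$ of its monodromy. A nondegenerate critical point in $m$ variables has $i=m-1$ and $\gamma=m/2$.

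For $c\in\R$, let $\mm_c$ be the linear functional with $\mm_c(y^\gamma)=(\gamma-c)^2$.

\begin{lemma}\label{lem:curve}
For a variation $\VV$ on $\PP^1\setminus B$,
\[
\mm_c[R\Gamma_c(\VV)]=\mm_c\big((1+y)[\VV]\big)-2\beta(\VV)-\sum_{q\in B}\big(\mm_c\Psi(q)+a(q)\big).
\]
\end{lemma}

\begin{proof}
Let $\rho_p$ be the rank of $\cV^p$ and put $P=p+1-c$. By (H3) and Riemann--Roch,
\[
[R\Gamma_c(\VV)]=\sum_py^p\Big((1-y)\big(\deg c_p+\rho_p-\textstyle\sum\alpha\big)-y\rho_p(|B|-2)\Big),
\]
where the inner sum runs over the pairs $(p,\alpha)$ at all punctures. We have $\mm_c((1-y)y^p)=1-2P$ and $\mm_c(y^{p+1})=P^2$. The degrees therefore contribute $-2\beta(\VV)$. Each pair $(p,\alpha)$ contributes $(2P-1)\alpha-P^2=-(P-\alpha)^2-\alpha(1-\alpha)$. What remains is $\sum_p\rho_p(P^2+(P-1)^2)$.
\end{proof}

\section{Degree of the data discriminant}\label{sec:disc}

\begin{theorem}\label{thm:disc}
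Let $U$ be a smooth very affine variety of dimension $d$ and ML degree $k\geq1$. Then
\[
\deg\cD\le 3d^2k .
\]
\end{theorem}

For $d=1$ we have $C\cong U$, so \eqref{eq:degD} gives the equality $\deg\cD=3k$. Smoothness is needed: by~\cite{Huh14}, there are singular plane curves of ML degree one whose MLE involves arbitrarily many linear forms.

\begin{example}\label{ex:delpezzo}
For a toric model, suppose that $\pi$ extends to a normal crossing compactification $(X,D)$ of $U_f$, and let $H$ be the pullback of a hyperplane. Then \eqref{eq:R} gives $\deg\cD=(K_X+D+(d+1)H)\cdot H^{d-1}$. For a general scaling $K_X+D\sim H$, so $\deg\cD=(d+2)k$.

The quintic del Pezzo surface $S_{5a}$ of~\cite{AKK} has $f=(\theta_1+\theta_2)(1+\theta_2+\theta_1\theta_2)$. The curve $f=0$ has two nodes. If $L$ is the hyperplane class and $E_1,E_2$ are the exceptional curves over the nodes, then $K_X+D\sim L$ and $H\sim L-E_1-E_2$. Hence $k=3$ and $\deg\cD=14$. The discriminant consists of the five edge lines, the line at infinity with multiplicity three, and a sextic.
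\end{example}

We now assume $d\ge2$. The proof of Theorem~\ref{thm:disc} uses two lemmas and a proposition. The first lemma replaces a line of data by a map to a two-dimensional torus.

\begin{lemma}\label{lem:pencil}
Let $u,u'\in\Z^n$ be general, and put $g=x^u$, $h=x^{u'}$ and $\varphi=(g,h):U\to(\CC^*)^2$. Let $C$ be the preimage in $\cL$ of the line through $[u]$ and $[u']$. Then $C$ embeds in $U$ as the critical locus of $\varphi$, and the following hold.
\begin{enumerate}
\item[(a)] The maps $\varphi$ and $g:U\to\CC^*$ have proper extensions with normal crossing boundary that are submersive on every boundary stratum. So their vanishing cycles come only from critical points in $U$.
\item[(b)] The function $g$ has $k$ critical points. Near each of them there are coordinates in which $h-h_0=z_1$ and $g-g_0=\kappa(z_1)+z_2^2+\dots+z_d^2$, where $\kappa$ has a double zero at $0$.
\item[(c)] At every other point $x\in C$, the restriction of $h$ to the fiber of $g$ has a singularity of type $A_{\ell(x)}$, and
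\[
-\chi(C)=k+\sum_x(\ell(x)-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a simple normal crossing compactification $(X,D)$ on which each $x_j$ extends to a morphism to $\PP^1$. Let $v_i\in\Z^n$ be the vector of orders of the $x_j$ along $D_i$. It is nonzero because $U$ is closed in the torus. If $D_i$ meets $D_{i'}$ and their vectors are proportional, then the ratio is positive.

We require that $\langle u,v_i\rangle\neq0$ for all $i$, and that $(u,u')$ has rank two on every plane spanned by two of the $v_i$. We also require that $[u]$ and the line are general, and that $\omega_u$ and $\omega_{u'}$ have no common zero. Finally, at each critical point of $g$, the Hessian of $g$ should be nondegenerate on $\ker dh$. Each condition holds on a dense Zariski open set of pairs $(u,u')$, so integer solutions exist. The first assertion follows, and (b) is the Morse lemma with a parameter.

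At every point of $D$, the form $dg/g$ has a nonzero residue. If the vectors of the components through the point span a space of dimension at least two, then $dg/g$ and $dh/h$ are independent in the fiber of $\Omega^1_X(\log D)$. Otherwise $g$ takes the value $0$ or $\infty$ there. Now make $g$ and $h$ into morphisms to $\PP^1$ by a toroidal modification. This does not change the logarithmic cotangent bundle, so (a) follows.

Let $x$ be as in (c). The curve $C$ is the scheme of critical points of $h$ on the fibers of $g$. So the Milnor algebra at $x$ is $\cO_{C,x}/(g-g(x))$. As $C$ is smooth, the singularity has type $A_\ell$, where $dg|_C$ vanishes to order $\ell-1$. At the points in (b), $dg|_C$ has a simple zero.

On $C$ we have $dh/h=-t\,dg/g$, where $t$ is the coordinate on the line. No puncture of $C$ lies over $t=\infty$, since $[u]$ is general. If $g$ had order zero at a puncture, then so would $h$, contrary to (a). Hence $dg/g$ has a simple pole at every puncture, and $-\chi(C)$ is the number of its zeros. The same argument shows that $g$ is nonconstant on each component of $C$.
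\end{proof}

For $r\ge1$, let $U_r=\{(x,z):z^r=h(x)\}$. This is an \'etale cover of $U$. Let $\cK=\cK_r$ and $\cH_r$ be the complexes $R\varphi_!\Q$ and $Rg_!\Q$ for the maps from $U_r$ to $(\CC^*)^2$ and to $\CC^*$. We will compute $\beta(\cH_r)$. The fibers of $g$ have dimension $m=d-1$.

Choose a finite cover $S\to\PP^1$ of the $g$-line, of degree $\delta$, over which the critical values of $h$ on the general fiber become rational functions $h_1,\dots,h_\mu$. Together with $0$ and $\infty$, they define sections $s_1,\dots,s_\mu,s_0,s_\infty$ of $\PP^1\times S\to S$. Blow up smooth points of fibers until the sections are disjoint. We obtain a smooth surface $\varpi:Y\to S$ whose fibers are reduced trees of rational curves.

Let $B$ consist of the sections and of finitely many fibers. We include the singular fibers, those in the divisors of $h$ and of the $h-h_j$, and enough others for $\cK$ to be locally constant on $Y\setminus B$ and on the open parts of the sections. Write $\VV$ for the restriction of $\cK$ to $Y\setminus B$. None of these choices depends on $r$. The letter $\eps$ denotes a local parameter on $S$.

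The \emph{axis} of a fiber is the chain of components that joins $s_0$ to $s_\infty$. A node is a \emph{side node} unless it joins two components of the axis. A side node $\nu$ cuts its fiber in two. The components, nodes and sections on the side away from the axis are \emph{below} $\nu$.

Contract the components below $\nu$. This gives a smooth point $q_\nu$ of the fiber, and we let $\Sp(\nu)$ be the spectrum of the vanishing cycles of $\psi_\eps\cK$ at $q_\nu$. Topologically, these vanishing cycles are the cohomology of $\cK$ on a disc relative to a boundary point. The disc lies in a nearby fiber and contains the critical values below $\nu$. By Lemma~\ref{lem:pencil}(a), this cohomology is a direct sum of the vanishing cohomologies of nondegenerate critical points, so it lies in degree $m-1$. Therefore
\begin{equation}\label{eq:v}
v(\nu):=(-1)^{m-1}\mm_{m/2}\Sp(\nu)=\sum_\gamma\Big(\gamma-\frac m2\Big)^2 ,
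\end{equation}
with one term for each eigenvalue $e^{\pm2\pi\sqrt{-1}\gamma}$ of the monodromy around the disc.

\begin{proposition}\label{prop:sum}
As $r\to\infty$,
\[
2(-1)^m\delta\,\beta(\cH_r)=\sum_{\text{\rm side nodes }\nu}v(\nu)+O(1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Riemann--Roch.} Let $K$ be the relative canonical class, and let $\omega$ be the sum of $K$ and all the sections. Put $\sigma_j=-s_j^2=K\cdot s_j$, so that $\omega\cdot s_j=0$. The fibers have genus zero. So for a vector bundle $\cE$, the degree $\lambda(\cE)$ of $R\varpi_*\cE$ satisfies
\[
\lambda(\cE)=\ch_2(\cE)-\tfrac12c_1(\cE)\cdot K,\qquad \lambda(\cE\otimes\omega)=\lambda(\cE)+c_1(\cE)\cdot\omega .
\]
Take the extension $\cV$ in the relative part of (H3). If $\cE^p$ are the graded pieces of the resulting extension of $R\varpi_!\VV$, then
\[
\sum_pp\deg\cE^p=\sum_pp\big(\lambda(\cV^p)-\lambda(\cV^{p-1}\otimes\omega)\big)=-\lambda(\cV)-\sum_p(p+1)\,c_1(\cV^p)\cdot\omega .
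\]

Average this identity over $\tau\in[-1,0]$. The representative in $[\tau,\tau+1)$ of any class modulo $\Z$ has mean zero. So the left side has mean $\beta(R\varpi_!\VV)$, and $c_1(\cV^p)\cdot\omega$ has mean $c_p\cdot\omega$. We compute $\lambda(\cV)$ by (H1). Terms that are linear in the residue along a fiber component have mean zero. The remaining terms from a section $s_j$ add up to $\frac12\sigma_ja(s_j)$.

For a fiber component $F$, the number $-F^2$ counts the nodes on $F$. Hence the terms that are quadratic in the residues along fibers add up to $-\frac12\sum\tr(R_F-R_{F'})^2$, with one term for each node $\nu=F\cap F'$. An eigenvalue of $R_F-R_{F'}$ congruent to $\alpha\in[0,1)$ equals $\alpha$ or $\alpha-1$ and has mean zero. Its square therefore has mean $\alpha(1-\alpha)$. By (H2), these means add up to the number $a(\nu)$ attached to $\psi_\eps\VV$ on either branch at $\nu$. We obtain
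\begin{equation}\label{eq:grr}
-2\beta(R\varpi_!\VV)=2\sum_pp\,c_p\cdot\omega+\sum_j\sigma_ja(s_j)-\sum_{\text{all nodes}}a(\nu).
\end{equation}

\emph{Step 2: distribution over the side nodes.} The form $dh/h$ is a section of $\omega$ with divisor $s_1+\dots+s_\mu+\sum n_FF$, where $n_F$ is the number of side nodes above $F$. Intersecting this divisor with $s_j$, for $1\le j\le\mu$, shows that $\sigma_j$ is the number of side nodes above $s_j$. Intersecting the divisor of $h$ with $s_0$ and $s_\infty$ shows that $\sigma_0+\sigma_\infty$ is the number of nodes on the axes.

By additivity, $\delta\beta(\cH_r)=\beta(R\varpi_!\VV)+\sum_{j=1}^\mu\beta(\cK|_{s_j})$. The vanishing cycles along $s_j$ come from nondegenerate critical points and have a single Hodge type. Hence, by (H2),
\[
\beta(\cK|_{s_j})=\beta(\psi_{h-h_j}\VV)=\sum_pp\,c_p\cdot s_j .
\]
These terms cancel the contribution of the sections to $\omega$ in \eqref{eq:grr}. Put $\beta_F=\sum_pp\,c_p\cdot F$ and, for a side node $\nu$,
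\[
I(\nu)=2\sum_{F\text{ below }\nu}\beta_F+\sum_{s_j\text{ below }\nu}a(s_j)-a(\nu).
\]
Then
\[
-2\delta\beta(\cH_r)=\sum_{\text{side nodes}}I(\nu)+\sigma_0a(s_0)+\sigma_\infty a(s_\infty)-\sum_{\text{axis nodes}}a(\nu).
\]

The order of $h$ changes by one across an axis node. So at such a node, and at $s_0$ and $s_\infty$, each residue $\alpha$ for $r=1$ is replaced by the residues $\alpha+i/r$ with $0\le i<r$. Since $\int_0^1\alpha(1-\alpha)\,d\alpha=1/6$, each of these numbers $a$ equals $r\rho/6+O(1)$, where $\rho$ is the virtual rank for $r=1$. There are $\sigma_0+\sigma_\infty$ axis nodes, so the last three terms add up to $O(1)$.

\emph{Step 3: completing the square.} It remains to show that $I(\nu)=\mm\Sp(\nu)$, where $\mm=\mm_{m/2}$. Put $M=\mm((1+y)[\VV])$. By (H2), Lemma~\ref{lem:curve} applies to the open part $F^\circ$ of each component:
\begin{equation}\label{eq:comp}
\mm[R\Gamma_c(F^\circ,\psi_\eps\cK)]=M-2\beta_F-\sum_{q\in F\setminus F^\circ}\big(\mm\Psi(q)+a(q)\big).
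\end{equation}
At a point $q=s_j\cap F$ with $1\le j\le\mu$, the vanishing spectrum is a multiple of $y^{m/2}$. Therefore
\begin{equation}\label{eq:sec}
\mm[(\psi_\eps\cK)_q]=\mm\Psi(q).
\end{equation}

Let $q,q'$ be the two branches at a node $\nu'$, and put $P=p+1-m/2$. A pair $(p,\alpha)$ at $q$ with $\alpha<1$ corresponds to $(p,1-\alpha)$ at $q'$, and
\[
(P-\alpha)^2+(P-1+\alpha)^2+2\alpha(1-\alpha)=P^2+(P-1)^2 .
\]
A pair $(p,1)$ corresponds to $(p,1)$, and $2(P-1)^2=P^2+(P-1)^2+\mm((1-y)y^p)$. With (H4), this gives
\begin{equation}\label{eq:node}
\mm[(\psi_\eps\cK)_{\nu'}]=-M+\mm\Psi(q)+a(q)+\mm\Psi(q')+a(q').
\end{equation}

Nearby cycles commute with proper direct images. So the stalk at $q_\nu$ after the contraction is the cohomology of $\psi_\eps\cK$ on the contracted tree. Add \eqref{eq:comp} over the components of this tree, \eqref{eq:sec} over its sections, and \eqref{eq:node} over its nodes, including $\nu$. There are as many nodes as components, so $M$ cancels. Every branch cancels as well, except the branch of $\nu$ on the side of the axis. Thus
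\[
\mm[(\psi_\eps\cK)_{q_\nu}]=-2\sum_{F\text{ below }\nu}\beta_F-\sum_{s_j\text{ below }\nu}a(s_j)+\mm\Psi(q_\nu)+a(\nu),
\]
which says that $I(\nu)=\mm\Sp(\nu)$.
\end{proof}

The side nodes over $g=0$ and $g=\infty$ carry all the degeneracy of $U$ at infinity. About them we only need to know that $v(\nu)\ge0$. The other side nodes detect the curve $C$. Let $\iota=1$ if $d$ is even and $\iota=0$ if $d$ is odd.

\begin{lemma}\label{lem:lower}
After further blow-ups of $Y$, independent of $r$,
\[
\sum_\nu v(\nu)\ \ge\ r\delta\Big(\frac{\iota k}4+\frac1{12}\sum_x(\ell(x)-1)\Big).
\]
\end{lemma}

\begin{proof}
Consider the finitely many $x\in C$ at which $dg|_C$ vanishes. Put $(g_0,h_0)=\varphi(x)$. Let $b\in S$ lie over $g_0$, with ramification index $e$. Two distinct sections $s_i,s_j$ with the value $h_0$ at $b$ have exactly $\ord_b(h_i-h_j)$ side nodes of that fiber above both of them. By blowing up points on the sections, we arrange that each section with this value has at least $2e$ side nodes above it in that fiber.

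Let $\nu$ be a side node above such sections. By Lemma~\ref{lem:pencil}(a) and excision, its vanishing cohomology, with its monodromy, is a direct sum over the critical points of $\varphi$ in the fiber of $U_r$ over $(g_0,h_0)$. By \eqref{eq:v}, each eigenvalue contributes at least the squared distance from $\gamma-m/2$ to $\Z$. So we may treat the points $x$ separately. Each of them has $r$ preimages in $U_r$.

Suppose that $x$ has type $A_\ell$ with $\ell\geq2$, and let $s$ be a local parameter on $C$. Then $g-g_0$ has order $\ell$ in $s$. The relation $dh/h=-t\,dg/g$ gives
\[
\log(h/h_0)+t(x)\log(g/g_0)=O(s^{\ell+1}).
\]
So the $\ell$ critical values near $x$ agree to order $e(\ell+1)/\ell$ at $b$, and at least this many side nodes lie above all of them. At each such node, the summand of $x$ carries the monodromy of $A_\ell$. Its exponents satisfy $\gamma-\frac m2\equiv\frac j{\ell+1}-\frac12$ for $1\le j\le\ell$. The contribution is therefore at least
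\[
r\cdot\frac{e(\ell+1)}\ell\sum_{j=1}^\ell\Big(\frac j{\ell+1}-\frac12\Big)^2=\frac{re(\ell-1)}{12}.
\]

Suppose that $x$ is a critical point of $g$ and that $d$ is even. By Lemma~\ref{lem:pencil}(b), two critical values near $x$ agree to order $e/2$. The local fibers are the quadrics $z_2^2+\dots+z_d^2=g-g_0-\kappa(z_1)$. A loop around both critical values acts on their vanishing cycle by $(\pm1)^2$. So the summand of $x$, which has rank two, has unipotent monodromy. Its exponents $\gamma$ are integers, while $m$ is odd. The contribution is at least $r\cdot\frac e2\cdot2\cdot\frac14=re/4$.

The indices $e$ of the points over $g_0$ add up to $\delta$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $U_{r,r}=\{(x,w,z):w^r=g(x),\ z^r=h(x)\}$. We estimate
\[
J_r=(-1)^d\,\mm_{d/2}[R\Gamma_c(U_{r,r},\Q)]
\]
in two ways.

The cohomology splits into the cohomologies of $r^2$ local systems of rank one on $U$. Since $g$ has nonzero order along each component of $D$, all but $O(r)$ of them have nontrivial monodromy around every component. For those, compactly supported and ordinary cohomology agree. As $U$ is affine, their cohomology lies in degree $d$ and has dimension $k$. The other local systems contribute $O(r)$ dimensions in total. All Hodge indices lie in $[0,d]$, so
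\[
J_r\le r^2k\,d^2/4+O(r).
\]

Next apply Lemma~\ref{lem:curve}, with $c=d/2$, to the direct image under $w:U_{r,r}\to\CC^*$. This is the pullback of $\cH_r$ by a map of degree $r$. The fibers have total Betti number $O(r)$. So the first term in the lemma and the terms at $0$ and $\infty$ are $O(r)$. There are $r^2k$ nondegenerate critical points. Their spectrum is a multiple of $y^{d/2}$, so the terms $\mm_{d/2}\Psi(q)$ cancel against the stalks at the critical values. Each critical point contributes $1/4$ to $\sum a(q)$ if $d$ is odd, and $0$ if $d$ is even. Hence
\[
J_r=2(-1)^mr\beta(\cH_r)+(1-\iota)\,r^2k/4+O(r).
\]

Insert Proposition~\ref{prop:sum} and Lemma~\ref{lem:lower}, divide by $r^2$, and let $r\to\infty$. This gives
\[
\frac k4+\frac1{12}\sum_x(\ell(x)-1)\le\frac{kd^2}4 .
\]
By \eqref{eq:degD} and Lemma~\ref{lem:pencil}(c), the left side equals $\frac1{12}\deg\cD$.
\end{proof}

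For del Pezzo surfaces of small ML degree, the MLE is expressed in~\cite{AKK} through a single equation with coefficients of low degree in the data. Such an equation always exists.

\begin{corollary}\label{cor:equation}
In the setting of Theorem~\ref{thm:disc}, there are forms $F_0\ne0,F_1,\dots,F_k$ in $u$, of a common degree at most $3d^2k$, such that the function field of $\cL$ is generated over that of $\PP^{n-1}$ by a root $z$ of
\[
F_0(u)z^k+F_1(u)z^{k-1}+\dots+F_k(u)=0 .
\]
In particular, the critical points are rational functions of $u$ and $z$.
\end{corollary}

\begin{proof}
Let $R_0=\sum_E(e_E-1)E\le R$ be the ramification divisor, so that $\cO(R_0)=\omega_{\tilde\cL}\otimes\tilde\pi^*\cO(n)$. Let $\pi':\cL'\to\PP^{n-1}$ be obtained by resolving $\tilde\cL$. By Kawamata--Viehweg and Grauert--Riemenschneider vanishing, $\pi'_*\omega_{\cL'}(i)$ has no higher cohomology for $i\ge1$. So $\pi'_*\omega_{\cL'}(n)$ is $0$-regular, hence globally generated. It is a subsheaf of $\tilde\pi_*\cO(R_0)$ of full rank.

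The rational functions with poles bounded by $R_0$ therefore span the function field of $\cL$ over that of $\PP^{n-1}$. A general such function $z$ is a primitive element. The coefficients of its minimal polynomial have poles bounded by $\tilde\pi_*R_0\le\cD$.
\end{proof}

\section{ML degree drop}\label{sec:drop}

The \emph{log canonical volume} of $U$ is
\[
\vol(U)=\limsup_{j\to\infty}\frac{h^0(X,j(K_X+D))}{j^d/d!},
\]
where $(X,D)$ is any simple normal crossing compactification. It does not depend on this choice.

\begin{theorem}\label{thm:vol}
Let $U$ be a smooth very affine variety of dimension $d$ with $\mldeg(U)\ge1$. Then
\[
\mldeg(U)\le\vol(U)\le(3d^2-d-1)^d\,\mldeg(U).
\]
\end{theorem}

\begin{proof}
Restrict $\cL$ to a general $\PP^d\subseteq\PP^{n-1}$. By Bertini's theorem the restriction is smooth and irreducible, and $k$ and $\deg\cD$ do not change. We keep the notation of \eqref{eq:R}. The map $\cL\to U$ is now birational, because $d+1$ general forms $\omega_u$ satisfy exactly one linear relation at a general point of $U$.

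The coefficients of this relation are the $d$-fold wedge products of the forms. They are sections of $K_X+D$, and they define a map of degree $k$ to $\PP^d$. Hence $\vol(U)\ge k$.

A section of $j(K_X+D)$ is a pluricanonical form on $\tilde\cL$. It is regular along the interior divisors and has a pole of order at most $j$ along the others. So it is a section of $j(\tilde\pi^*K_{\PP^d}+R)$. Let $M_j$ be the moving part of $|j(K_X+D)|$, on a model where it is free and where the pullback $H$ of a hyperplane is defined. Then $H^d=k$, and Theorem~\ref{thm:disc} gives
\[
M_j\cdot H^{d-1}\le j\big(\deg\cD-(d+1)k\big)\le j(3d^2-d-1)k .
\]
The Khovanskii--Teissier inequality states that $M_j^d\,(H^d)^{d-1}\le(M_j\cdot H^{d-1})^d$, and Fujita approximation gives $\vol(U)=\limsup M_j^d/j^d$; see \cite[Sections 1.6 and 11.4]{Laz}. The upper bound follows.
\end{proof}

For a toric model, the sections of $j(K_X+D)$ are the forms
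\[
\frac{G}{f^j}\Big(\frac{d\theta_1}{\theta_1}\wedge\dots\wedge\frac{d\theta_d}{\theta_d}\Big)^{\otimes j},
\]
where $G$ has Newton polytope in $jQ$ and the form has at most logarithmic poles on a resolution. Hence
\[
\mldeg(V^c)\le\vol(U_f)\le\deg(V^c).
\]
The drop thus splits into two parts. The second inequality accounts for the vanishing conditions that the degeneracies of $f$ impose on $G$. By Theorem~\ref{thm:vol}, all other causes together, including the excess intersections found in~\cite{AKK}, lose at most a factor that depends on $d$.

\begin{example}
For $S_{5a}$ the two nodes impose no conditions, by Example~\ref{ex:delpezzo}. The three numbers are $3,5,5$. For $f=(1+\theta_1+\theta_2)^j$ they are $1,1,j^2$.
\end{example}

\section{Toric models of bounded ML degree}\label{sec:toric}

We can now describe all scaled toric varieties of bounded ML degree in a given dimension.

\begin{theorem}\label{thm:finite}
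For all $d$ and $k$ there is an integer $N=N(d,k)$ with the following property. Let $f$ have a $d$-dimensional Newton polytope and $\mldeg(f)\le k$. Then there are nonzero polynomials $q_1,\dots,q_N\in\CC[\xi_1,\dots,\xi_d]$ of degree at most $N$, constants $\gamma_i\in\CC^*$ and integers $a_{ij}$ such that, after a change of basis of $\Z^d$, the substitution
\begin{equation}\label{eq:subst}
\theta_i=\gamma_i\,\xi_i\prod_jq_j(\xi)^{a_{ij}},\qquad a_{ij}=0\text{ unless }q_j\in\CC[\xi_1,\dots,\xi_{i-1}],
\end{equation}
turns $f$ into $\gamma_0\prod_jq_j(\xi)^{a_{0j}}$. Conversely, every Laurent polynomial that takes this form has ML degree at most $N^{2d}$.
\end{theorem}

\begin{theorem}\label{thm:width}
For all $d$ and $k$ there is an integer $W(d,k)$ with the following property. If $f$ is squarefree, $\dim Q=d$ and $\mldeg(f)\le k$, then $Q$ has lattice width at most $W(d,k)$.
\end{theorem}

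The polynomials $q_j$ in Theorem~\ref{thm:finite} vary in a fixed finite-dimensional space. After the substitution, the likelihood function is a monomial in the $\xi_i$ and the $q_j$, and the integers $a_{ij}$ only change the data linearly. The steps of \eqref{eq:subst} have the same shape as the mutations used in mirror symmetry for Fano varieties~\cite{ACGK}. Theorem~\ref{thm:width} needs its hypothesis, since $f$ and its powers have the same ML degree.

In the proofs, \emph{bounded} means bounded in terms of the constants fixed in the statement at hand. An affine variety is bounded if it is cut out by polynomials of bounded degree in a bounded number of variables. A rational function on it is bounded if it is a quotient of polynomials of bounded degree. Such objects lie in finitely many algebraic families, so Noetherian induction gives the usual uniformity statements. Betti numbers, images and their complements, and inverses of birational maps are bounded. Smooth bounded varieties have compactifications that lie in finitely many smooth families with relative simple normal crossing boundary.

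We will consider open immersions $V\subseteq T$ of bounded affine varieties. The immersion itself is not assumed to be bounded. We have $V=U_{f_1\cdots f_s}$ for distinct irreducible $f_j$. The lattice of units $\Lambda=\cO(V)^*/\CC^*$ has the basis $\theta_1,\dots,\theta_d,f_1,\dots,f_s$, and it also has a bounded one. Indeed, a compactification $(X,D)$ of $V$ is rational, so $\Lambda$ is the kernel of the map $\bigoplus\Z D_i\to H^2(X,\Z)$. This map is locally constant in families. Hence $\Lambda$ has a basis of boundedly many units with bounded orders along the $D_i$, and such units are bounded functions. We always use such a basis for coordinates on $\Lambda$.

We need three lemmas. The first is where Theorem~\ref{thm:disc} enters.

\begin{lemma}\label{lem:open}
If $1\le\mldeg(f)\le k$, then $U_f$ contains a bounded affine variety as an open subset.
\end{lemma}

\begin{proof}
Take the equation of Corollary~\ref{cor:equation} in an affine chart $\CC^d\subset\PP^d$. Let $G$ be the product of $F_0$, the discriminant with respect to $z$, and an equation of $\cD$. Let $V$ be the set of solutions $(u,z)$ with $G(u)\ne0$. It is bounded by Theorem~\ref{thm:disc}. It is finite \'etale over $\{G\ne0\}$, so it is an open subset of $\tilde\cL$, and all its prime divisors are interior. Hence the regular functions on the affine variety $U_f$ are regular on $V$. The resulting morphism $V\to U_f$ is birational and quasi-finite. By Zariski's main theorem it is an open immersion.
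\end{proof}

The next lemma is a counterpart, for general fibrations, of the multiplicativity of ML degrees under toric fiber products proved in~\cite{AKK}.

\begin{lemma}\label{lem:fiber}
Suppose that $f$ has an irreducible factor $f_1\in\CC[\theta_1^{\pm1},\dots,\theta_m^{\pm1}]$ with an $m$-dimensional Newton polytope, where $1\le m<d$. Let $f_b$ be obtained from $f$ by substituting a general point $b$ for $(\theta_1,\dots,\theta_m)$. Then $\mldeg(f_b)\le\mldeg(f)$.
\end{lemma}

\begin{proof}
Embed $U_f$ in a torus by the $\theta_i$ and all irreducible factors of $f$. By Lemma~\ref{lem:positive}, a general likelihood form $\omega$ on $U_{f_1}\subset(\CC^*)^m$ has a nondegenerate zero $b$, and we can take $b$ to be general. A general likelihood form $\omega'$ on $U_f$ has $\mldeg(f_b)$ nondegenerate zeros when restricted to the fiber over $b$.

Consider the equations $\omega+\eps\omega'=0$, and divide the last $d-m$ of them by $\eps$. At $\eps=0$ the points just found are solutions, with invertible block triangular Jacobian. They deform to nondegenerate zeros of $\omega+\eps\omega'$ for small $\eps\ne0$.
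\end{proof}

\begin{lemma}\label{lem:rigid}
Let $V=U_{f_1\cdots f_s}$ be isomorphic to a bounded variety, with the $f_j$ distinct and irreducible. If every $f_j$ has a $d$-dimensional Newton polytope, then $f_1\cdots f_s$ has bounded degree after a change of basis of $\Z^d$ and multiplication by a monomial.
\end{lemma}

\begin{proof}
Taking $d\log$ of each factor sends an element $\eta\in\bigwedge^d\Lambda_\CC$ to a logarithmic $d$-form $\Omega(\eta)$ on $V$. Let $\res(\eta)$ be the vector of its residues at the points where $d$ components of $D$ meet. The linear map $\res$ is given by determinants of orders of units, so there are finitely many possibilities for its integer matrix.

We claim that $\res(\eta)=0$ implies $\Omega(\eta)=0$. We may assume that $\eta$ is rational. Then $\Omega(\eta)/(2\pi\sqrt{-1})^d$ has a rational cohomology class in $F^d\cap W_{2d-1}$. Such a class is zero, and logarithmic forms inject into cohomology~\cite{Del}. This proves the claim.

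Put $\eta_0=\theta_1\wedge\dots\wedge\theta_d$. If a residue of $\Omega(\eta_0)$ is nonzero, its absolute value is the degree of $V\to T$ near the corresponding point. This map is injective, so all entries of $\res(\eta_0)$ lie in $\{0,\pm1\}$. Hence there are finitely many possibilities for the variety
\[
Z=\{\eta\text{ decomposable}:\res(\eta)=\res(\eta_0)\}.
\]

A tangent vector to the cone of decomposable vectors at $\eta_0$ has the form
\[
c_0\eta_0+\sum_{i,j}c_{ij}\,\theta_1\wedge\dots\wedge f_j\wedge\dots\wedge\theta_d,
\]
with $f_j$ in position $i$. If it is tangent to $Z$, the claim gives
\[
c_0+\sum_j\frac{\sum_ic_{ij}\theta_i\partial_if_j}{f_j}=0 .
\]
So $f_j$ divides $\sum_ic_{ij}\theta_i\partial_if_j$. Comparing Newton polytopes shows that the quotient is constant. This means that the linear form $(c_{ij})_i$ is constant on the Newton polytope of $f_j$. Hence all $c_{ij}$ vanish, and so does $c_0$.

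Thus $\eta_0$ is an isolated point of $Z$, and there are finitely many possibilities for it. So the lattice spanned by the $\theta_i$ has a bounded basis. In this basis the immersion $V\to T$ is a bounded map, and the complement of its image has bounded degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We use induction on $d$. By Lemmas~\ref{lem:positive} and~\ref{lem:open}, $f$ divides a squarefree $f^+$ such that $U_{f^+}$ is isomorphic to a bounded variety. It suffices to bound the width of the Newton polytope $Q^+$ of $f^+$. By Proposition~\ref{prop:euler}, $\mldeg(f^+)$ is bounded.

If all irreducible factors of $f^+$ have $d$-dimensional Newton polytopes, we are done by Lemma~\ref{lem:rigid}. This covers $d=1$. Otherwise Lemma~\ref{lem:fiber} applies after a change of basis. The polynomial $f^+_b$ is squarefree, has fewer variables and has bounded ML degree. Its Newton polytope is a projection of $Q^+$. By induction this projection has bounded width, and hence so does $Q^+$.
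\end{proof}

\begin{proposition}\label{prop:triangular}
Let $V$ be a bounded affine variety with an open immersion $V\subseteq T$. There are a basis $\theta_1,\dots,\theta_d$ of the characters of $T$ and bounded rational functions $\xi_1,\dots,\xi_d$ on $V$ such that $\xi_i/\theta_i\in\CC(\theta_1,\dots,\theta_{i-1})^*$ for all $i$.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being empty. Remove from $V$ the points where a nonconstant coordinate of the ambient affine space equals $0$ or $1$. Then $V$ is still bounded, and it contains no copy of $\CC^*$. So $V=U_f$ for a squarefree $f$ with a $d$-dimensional Newton polytope and bounded ML degree.

By Theorem~\ref{thm:width}, this polytope has bounded width in some primitive direction $w$. View $w$ as a one-parameter subgroup of $T$. A general orbit meets $V$ in a rational curve $\Gamma$ with boundedly many punctures. The nonconstant coordinates omit $0,1,\infty$ on $\Gamma$. By Riemann--Hurwitz, their degrees on $\Gamma$ are less than the number of punctures. So bounded units have bounded degree on $\Gamma$, and the homomorphism
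\[
o:\Lambda\to\Z^{\text{punctures}}
\]
that records their orders has a bounded matrix.

Let $T'$ be the quotient of $T$ by $w$. The kernel of $o$ is spanned by the characters of $T'$ and by the irreducible factors of $f$ that come from $T'$. Thus it is the lattice of units of the open set $V'\subseteq T'$ where those factors are nonzero. The kernel has a bounded basis, and this basis embeds $V'$ as a closed subvariety of a torus. Since $V\to V'$ is dominant, $V'$ is the closure of the image of $V$ under a bounded map. So $V'$ is bounded, and the induction hypothesis provides $\theta_i$ and $\xi_i$ for $i<d$.

Choose a character $\theta_d$ that pairs to $1$ with $w$. Then $o(\theta_d)=(1,-1,0,\dots,0)$. An integer linear system of bounded size with bounded coefficients has a bounded integer solution if it has any. Hence there is a bounded unit $\xi_d$ with $o(\xi_d)=o(\theta_d)$. The ratio $\xi_d/\theta_d$ lies in the kernel of $o$, so it is a function on $T'$.
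\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take a bounded $V\subseteq U_f$ from Lemma~\ref{lem:open} and apply Proposition~\ref{prop:triangular}. The map $\xi=(\xi_1,\dots,\xi_d)$ from $V$ to $\CC^d$ is birational, because it is triangular in the $\theta_i$. It is bounded, and hence so is its inverse. Therefore the elements of a bounded basis of $\Lambda$ are rational functions of $\xi$ of bounded degree.

Let the $q_j$ be their irreducible factors, together with $\xi_1,\dots,\xi_d$. The functions $f$ and $\theta_i$ are units on $V$, so they are constant multiples of Laurent monomials in the $q_j$. Since $\theta_i/\xi_i\in\CC(\xi_1,\dots,\xi_{i-1})$, unique factorization gives the condition on $a_{ij}$ in \eqref{eq:subst}. We choose $N$ large and pad the list with constants.

Conversely, \eqref{eq:subst} identifies the set where $\xi_1\cdots\xi_d\,q_1\cdots q_N\ne0$ with an open subset of $U_f$. For general data this subset contains all the critical points. They are isolated solutions of $d$ equations of the form $u_i/\xi_i+\sum_jv_j\,\partial_iq_j/q_j=0$. After clearing denominators these have degree at most $N^2$, so B\'ezout's theorem gives at most $N^{2d}$ solutions.
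\end{proof}

We close with a family which shows that the substitution in Theorem~\ref{thm:finite} cannot be omitted.

\begin{example}
Let $f=\theta_2+(1+\theta_1)^i(2+\theta_1)^j$ with $i,j\ge1$. This polynomial is irreducible and has positive coefficients. The curve $f=0$ in $T$ is a copy of $\CC^*$ with two points removed, so $\mldeg(f)=2$. The degree of the toric surface is $i+j$, which is unbounded, while the polygon has lattice width one. The substitution $\theta_1=\xi_1$, $\theta_2=\xi_2(1+\xi_1)^i(2+\xi_1)^j$ gives
\[
f=(1+\xi_1)^i(2+\xi_1)^j(1+\xi_2).
\]
So the whole family comes from three fixed linear polynomials.
\end{example}

\end{document}
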